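\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}

\allowdisplaybreaks

\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\glu}{{:}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\wh}{\widehat}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Minimax estimation of the variance in high order interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We find how many evaluations it takes to estimate the variance that a
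black box function has in interactions of more than $k$ of its $d$ inputs.
For bounded functions where that variance is at most $\delta$, the minimax
mean squared error from $N$ evaluations has order
$\min(\delta^2,2^{\Theta(k)}\delta/N)$, for all $d\ge2k$.
The upper bound comes from a nonadaptive and unbiased estimator that is
unaffected by the interactions of order $k$ or less, however large they are.
The lower bound holds for all adaptive methods.
\end{abstract}

\section{Introduction}

Suppose that $f$ is a function of $d$ independent inputs, which we can
evaluate at points of our choosing. Let $R_k$ be the mean squared error of
the best approximation to $f$ by a sum of functions of at most $k$ inputs
each. This quantity defines the effective dimension of $f$ in the
superposition sense \citep{cmo}. For $k=1$ it is the asymptotic variance in
Latin hypercube sampling \citep{stein}, and for binary inputs it is the
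residual of the best linear model.

It is awkward to estimate $R_k$, for two reasons. The approximating sum has
about $d^k/k!$ terms. Also, the cases of interest have $R_k$ far below the
variance of $f$, making it a small difference between two large numbers.
The known unbiased estimators have a cost that grows with $d$.
The known estimators whose cost is free of $d$ are biased, and their error
bounds do not shrink with $R_k$. For $k=1$, \cite{sgba} reach error
$\epsilon$ with $O(\epsilon^{-3})$ evaluations and leave open how far this
can be improved.

This article determines the optimal rate for every $k$.
Over functions with $|f|\le1$ and $R_k\le\delta$, the minimax mean squared
error $\ce$ from $N$ evaluations satisfies
$$
c\min\Bigl(\delta^2,\frac{a^k\delta}N\Bigr)\le\ce\le
\min\Bigl(\delta^2,\frac{A^k\delta}N\Bigr)
$$
for all $d\ge2k$, with absolute constants $c>0$ and $1<a<A$.
The dimension therefore has no effect on the rate, while an exponential
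dependence on $k$ cannot be avoided. Our estimator also applies to unbounded
$f$. If the residual has bounded kurtosis, then it attains a given
\emph{relative} error at a cost that depends on neither $d$ nor the size of
$R_k$. These are results about rates. Our values of $a$ and $A$ are very
far apart, and we have not tuned the estimator for practical use.

We proceed as follows.
Section~\ref{sec:back} sets out notation and describes earlier work.
Section~\ref{sec:esti} constructs the estimator and bounds its cost and
variance. Section~\ref{sec:exam} has examples.
Section~\ref{sec:lowe} proves the lower bound and the minimax theorem.
Section~\ref{sec:gene} extends the estimator to noisy evaluations and to
polynomial approximation with Gaussian inputs.

\section{Background}\label{sec:back}

Write $\cd=\{1,\dots,d\}$ and let $f=\sum_{u\subseteq\cd}f_u$ be the ANOVA
decomposition of $f\in L^2[0,1]^d$. The terms are orthogonal, $f_u$ depends
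only on $\bsx_u$, and $f_\emptyset$ is the mean $\mu$.
The point $\bsx_u\glu\bsy_{-u}$ takes its coordinates in $u$ from $\bsx$ and
the others from $\bsy$. Averaging over a uniform $\bsy$ gives
\begin{align}\label{eq:cond}
\e\bigl(f(\bsx_u\glu\bsy_{-u})\mid\bsx\bigr)=\sum_{v\subseteq u}f_v(\bsx).
\end{align}
Put
$$
W_j=\sum_{|u|=j}\Vert f_u\Vert_2^2,\qquad
R_k=\sum_{j>k}W_j,\qquad\text{and}\qquad
\phi(\rho)=\sum_{j\ge0}W_j\rho^j.
$$
The variance of $f$ is $\sigma^2=R_0$. If $V_k$ is the space of sums of
square integrable functions of at most $k$ variables each, then
$R_k=\min_{g\in V_k}\Vert f-g\Vert_2^2$. We take $k\ge1$ throughout.

The sums $W_1$ and $W_2$ have unbiased estimators that use a number of
evaluations proportional to $d$ in each Monte Carlo sample
\citep{salt,owenb}. \cite{owenb} remarks that effective dimension is much
harder to estimate than the mean dimension $\sum_jjW_j/\sigma^2$, which is
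studied by \cite{liuowen}.

Methods whose cost is free of $d$ go through the noise stability
$\phi(\rho)$. It is the expected product of $f$ at two random points that
share each coordinate with probability $\rho$. For binary inputs,
\cite{mors} estimate $W_1=\phi'(0)$ by a difference quotient, at cost
$O(\epsilon^{-4})$. \cite{sgba} fit a quadratic, get $O(\epsilon^{-3})$, and
suggest that higher degrees should do better. High order numerical
differentiation in $\rho$ is used for a related purpose by \cite{np}.
Raising the degree does bring the exponent as near to $2$ as one likes, but it
leaves a bias, and the sampling error still comes from all of $f$.
As for lower bounds, those of \cite{bbm} for distinguishing parity functions
show that the cost must grow at least linearly in $k$.
Table~\ref{tab:cost} compares the upper bounds.

\begin{table}\centering
\begin{tabular}{lccc}
\toprule
Method & Order & Unbiased & Cost\\
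\midrule
\cite{owenb} & $k\le2$ & yes & at least $d$\\
\cite{mors} & $k=1$ & no & $O(\epsilon^{-4})$\\
\cite{sgba} & $k=1$ & no & $O(\epsilon^{-3})$\\
Theorem~\ref{thm:upper} & any $k$ & yes & $2^{O(k)}\delta\epsilon^{-2}$\\
\bottomrule
\end{tabular}
\caption{\label{tab:cost}
Evaluations used to estimate $R_k$ with error $\epsilon\le\delta$, when
$|f|\le1$ and $R_k\le\delta\le1$. The middle two rows were given for binary
inputs.}
\end{table}

\section{The estimator}\label{sec:esti}

We will write $R_k$ as an infinite linear combination of the forward
differences
$$
\theta_i(h)=\Delta_h^i\phi(0)=\sum_{m=0}^i(-1)^{i-m}\binom im\phi(mh),
\qquad i>k.
$$
The coefficients grow like $h^{-k}$ as $h\to0$. We can afford them because
$\theta_i(h)$ has an estimator for which variance times cost is
$O(h^{i/2})$. Nothing in this section uses the structure of $[0,1]$, so
the results hold on any product of probability spaces.

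\subsection{Products of contrasts}

Let $i>k$ and $0<h\le1/i$. Form disjoint random blocks
$B_1,\dots,B_i\subseteq\cd$ by placing the indices independently, in each
block with probability $h$ and in none with probability $1-ih$.
For $v\subseteq\{1,\dots,i\}$ let $B_v=\bigcup_{b\in v}B_b$.
Take $n\ge2$, draw independent uniform points $\bsx,\bsy_1,\dots,\bsy_n$,
and set
\begin{align}
D_s&=\sum_{v\subseteq\{1,\dots,i\}}(-1)^{i-|v|}
f(\bsx_{B_v}\glu\bsy_{s,-B_v}),\quad\text{and}\label{eq:contrast}\\
U(i,h,n)&=\frac1{n(n-1)}\sum_{s\ne s'}D_sD_{s'}.\label{eq:ustat}
\end{align}
This takes $2^in$ evaluations.

Each factor in~\eqref{eq:ustat} is centered using its own random point.
With one fixed block and $n=2$, the product is the ``Correlation 2''
estimator of \cite{owena}. Mixed differences like~\eqref{eq:contrast} appear
in \cite{liuowen}, and inner replication is used by \cite{sas} to estimate
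the variance of a conditional expectation.

Our variance bounds are in terms of
\begin{align}\label{eq:defq}
Q=\min\Bigl(\,\inf_{g\in V_k}\Vert f-g\Vert_4^4,\
\Vert f\Vert_\infty^2R_k\Bigr),
\end{align}
where the second entry is omitted if $f$ is unbounded.

\begin{proposition}\label{prop:u}
Let $f\in L^4[0,1]^d$. Then $U=U(i,h,n)$ is almost surely unchanged by adding
an element of $V_k$ to $f$, and
$$
\e(U)=\theta_i(h),\qquad
\e(U^2)^{1/2}\le4^iQ^{1/2}\Bigl((ih)^{i/2}+\frac2n\Bigr).
$$
\end{proposition}
\begin{proof}
A function of at most $k$ variables ignores at least one of the $i$ blocks,
so its terms in~\eqref{eq:contrast} cancel in pairs. This proves the first
claim.

Given $\bsx$ and the blocks, the $D_s$ are independent and identically
distributed. Call their conditional mean $G$ and their conditional variance
$S$. By~\eqref{eq:cond}, $G$ is the sum of $f_u(\bsx)$ over those $u$ that lie
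in the union of the blocks and meet every block. By inclusion and exclusion,
a given set of size $j$ does so with probability
$$
p_j=\sum_{m=0}^i(-1)^{i-m}\binom im(mh)^j.
$$
We have $p_j=0$ for $j<i$, and $p_j\le(ih)^j\le(ih)^i$ otherwise. Therefore
\begin{align}\label{eq:gtwo}
\e(U)=\e(G^2)=\sum_jW_jp_j=\theta_i(h)\le(ih)^iR_k.
\end{align}

Next we show that
\begin{align}\label{eq:fourth}
\e(D_1^4)\le16^iQ\qquad\text{and}\qquad\e(G^4)\le(4ih)^iQ.
\end{align}
Each of the $2^i$ points in~\eqref{eq:contrast} is uniform, so
$\Vert D_1\Vert_p\le2^i\Vert f-g\Vert_p$ for $g\in V_k$ and $1\le p\le\infty$.
The linear map $f\mapsto G$ has norm at most $(ih)^{i/2}$ in $L^2$,
by~\eqref{eq:gtwo}, and at most $2^i$ in $L^\infty$. Both bounds hold for
complex $f$ too, so by the Riesz--Thorin theorem its norm in $L^4$ is at most
$(4ih)^{i/4}$. Applying this map to $f-g$ gives~\eqref{eq:fourth} for the
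first entry in~\eqref{eq:defq}. For the second entry, combine
$|D_1|,|G|\le2^i\Vert f\Vert_\infty$ with $\e(D_1^2)\le4^iR_k$
and~\eqref{eq:gtwo}.

Finally, expanding $U$ in the centered variables $D_s-G$ shows that its
conditional second moment is
$$
G^4+\frac{4G^2S}n+\frac{2S^2}{n(n-1)}\le\Bigl(G^2+\frac{2S}n\Bigr)^2.
$$
Jensen's inequality gives $\e(S^2)\le\e(D_1^4)$, and the bound follows
from~\eqref{eq:fourth} and the triangle inequality.
\end{proof}

\subsection{An identity for $R_k$}

Fix $r=4k+4$ and let $h_\ell=2^{-\ell}/r$ for $\ell\ge0$. For a polynomial or
power series $\psi$ in $\rho$, let $T\psi$ be the sum of its coefficients of
degree at most $k$. Then $R_k=\phi(1)-T\phi$. Define
\begin{align*}
c_{0,i}&=\binom ri-T\binom{r\rho}i,&&k<i\le r,\\
c_{\ell,i}&=\sum_{m=\lceil i/2\rceil}^r\binom m{i-m}2^{2m-i}\,
T\binom{2^{\ell-1}r\rho}m,&&r<i\le2r,\quad\ell\ge1.
\end{align*}
Sums over $i$ at level $\ell$ are over these ranges. In each of them $i>k$
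and $ih_\ell\le1$.

\begin{proposition}\label{prop:iden}
We have
$$
R_k=\sum_{\ell=0}^\infty\sum_ic_{\ell,i}\,\theta_i(h_\ell),
$$
where $\sum_i|c_{0,i}|\le4^r$, and
$\sum_i|c_{\ell,i}|\le12^r2^{(\ell-1)k}$ for $\ell\ge1$.
\end{proposition}
\begin{proof}
The polynomial of degree at most $r$ that interpolates a function $\psi$ at
$0,h,\dots,rh$ is
$$
P_h\psi(\rho)=\sum_{m=0}^r\binom{\rho/h}m\Delta_h^m\psi(0).
$$
As $h\to0$, $P_h\phi$ tends to the Taylor polynomial of $\phi$ of degree $r$,
and so $TP_h\phi\to T\phi$. Because $1$ is a node for $h_0$,
$$
R_k=\bigl(P_{h_0}\phi(1)-TP_{h_0}\phi\bigr)
+\sum_{\ell=1}^\infty T\bigl(P_{2h_\ell}\phi-P_{h_\ell}\phi\bigr).
$$
The first term is $\sum_ic_{0,i}\theta_i(h_0)$, because $\psi(1)=T\psi$ when
$\psi$ has degree at most~$k$.

For the other terms we use
$$
\Delta_{2h}^m=(2\Delta_h+\Delta_h^2)^m
=\sum_{i=m}^{2m}\binom m{i-m}2^{2m-i}\Delta_h^i.
$$
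It lets us write
$P_{2h}\psi-P_h\psi=\sum_{i=0}^{2r}b_i(\rho)\Delta_h^i\psi(0)$ with
polynomials $b_i$ that do not depend on $\psi$. For $i\le r$ take
$\psi=\binom{\rho/h}i$. Both interpolants then equal $\psi$, and
$\Delta_h^{j}\psi(0)=1_{j=i}$, so $b_i=0$. For $i>r$ only $P_{2h}$
contributes, and $Tb_i=c_{\ell,i}$ when $h=h_\ell$.

The absolute coefficients of $\binom{r\rho}m$ add up to $\binom{r+m-1}m$, and
$\sum_{m=0}^r\binom{r+m-1}m=\binom{2r}r\le4^r$. This gives the bound for
$\ell=0$. Replacing $\rho$ by $2^{\ell-1}\rho$ multiplies the coefficients
counted by $T$ by at most $2^{(\ell-1)k}$. The bound for $\ell\ge1$ follows,
because $\sum_{i=m}^{2m}\binom m{i-m}2^{2m-i}=3^m\le3^r$.
\end{proof}

\subsection{Cost and variance}

We sum this series by the random truncation method of \cite{mcleish} and
\cite{rg}. See \cite{lp} for another combination of extrapolation with
multilevel sampling. Let $n_0=2$ and $\pi_0=1$, and for $\ell\ge1$ let
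$$
n_\ell=2^{1+(\ell-1)r/2}\qquad\text{and}\qquad\pi_\ell=2^{-(\ell-1)(r/2+1)}.
$$
Let $I_\ell$ be Bernoulli variables with means $\pi_\ell$. The estimator is
\begin{align}\label{eq:est}
\wh R_k=\sum_{\ell=0}^\infty\frac{I_\ell}{\pi_\ell}Z_\ell,
\qquad\text{where}\qquad
Z_\ell=\sum_ic_{\ell,i}\,U(i,h_\ell,n_\ell).
\end{align}
All of the $I_\ell$ and the $U$'s are independent, and $Z_\ell$ is computed
only when $I_\ell=1$. Every input point can be drawn before $f$ is evaluated.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for all $k\ge1$, $d\ge1$ and
$f\in L^4[0,1]^d$, the estimator~\eqref{eq:est} uses at most $C^k$ evaluations
in expectation and satisfies
$$
\e(\wh R_k)=R_k\qquad\text{and}\qquad\var(\wh R_k)\le C^kQ.
$$
It is almost surely unchanged by adding an element of $V_k$ to $f$.
\end{theorem}
\begin{proof}
Let $\ell\ge1$ and $m=\ell-1$. Computing $Z_\ell$ takes at most
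$2^{2r+1}n_\ell$ evaluations, so level $\ell$ has expected cost at most
$4^{r+1}2^{-m}$. Level $0$ costs at most $2^{r+2}$. The expected total is
at most $9\cdot4^r$.

For $r<i\le2r$ we have $(ih_\ell)^{i/2}\le2^{-mr/2}=2/n_\ell$.
Propositions~\ref{prop:u} and~\ref{prop:iden} give
$$
\Vert Z_\ell\Vert_2\le2\cdot192^r\,2^{m(k-r/2)}Q^{1/2}
\qquad\text{and}\qquad
\Vert Z_0\Vert_2\le2\cdot16^rQ^{1/2}.
$$
These bounds are summable, so we may take expectations term by term and get
$\e(\wh R_k)=R_k$. Because $2k-r/2+1=-1$,
$$
\var(\wh R_k)\le\sum_{\ell=0}^\infty\frac{\e(Z_\ell^2)}{\pi_\ell}
\le4\cdot16^{2r}Q+4\cdot192^{2r}Q\sum_{m=0}^\infty2^{-m}
\le9\cdot192^{2r}Q.
$$
Now $r\le8k$ yields the constant $C$. The last claim is from
Proposition~\ref{prop:u}.
\end{proof}

An average of $M$ independent copies of $\wh R_k$ has mean squared error at
most $C^kQ/M$. Each $W_k=R_{k-1}-R_k$ can then be estimated without bias at
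the Monte Carlo rate too, using a sample variance for $R_0$.

\section{Examples}\label{sec:exam}

\subsection{A product function}

Let $z_j=\sqrt{12}(x_j-1/2)$, $0<\tau\le1/2$, $d>k$, and
$$
f(\bsx)=\prod_{j=1}^d\Bigl(1+\frac{\tau z_j}{\sqrt d}\Bigr).
$$
Here $W_j=\binom dj(\tau^2/d)^j$, so $W_{j+1}\le W_j/12$ for $j\ge2$.
By Bonami's lemma \citep[Chapter 9]{odonnell}, a multilinear polynomial of
degree $j$ in the $z$'s has $L^4$ norm at most $3^{j/2}$ times its $L^2$ norm.
Summing over $j>k$ gives $Q\le16\cdot9^{k+1}R_k^2$. Thus
$2^{O(k)}\epsilon^{-2}$ evaluations yield a relative root mean squared error of
$\epsilon$, uniformly in $d$ and $\tau$.

For comparison, suppose that we estimate $R_1$ as \cite{sgba} do, by
subtracting estimates of $W_0$ and $W_1$ from an independent sample mean of
$f^2$. Projecting $f^2$ on the $z_j$ shows that $\var(f^2)\ge4\tau^2$, while
$R_1\le\tau^4$. It then takes at least $4\tau^{-6}$ evaluations to bring the
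relative error down to one, however well $W_0$ and $W_1$ are estimated.

\subsection{Effective dimension}

The superposition dimension is customarily the least $k$ with
$R_k\le0.01\sigma^2$. Suppose that $\Vert f-\mu\Vert_4^4\le\kappa\sigma^4$.
Then $Q\le\kappa\sigma^4$, and a sample variance of $O(\kappa)$ values
estimates $\sigma^2$ to any fixed relative accuracy. By Chebyshev's inequality,
$2^{O(k)}\kappa$ evaluations distinguish $R_k\le0.01\sigma^2$ from
$R_k\ge0.011\sigma^2$ with probability $0.99$. This holds in any dimension and
needs no smoothness.

\subsection{Linear datamodels}

In \cite{sgba}, the inputs are independent bits that say which training
examples are used, $f$ is an output of the trained model, and $R_1$ is the
residual of the best linear prediction of $f$. For $|f|\le1$,
Theorem~\ref{thm:upper} reduces their $O(\epsilon^{-3})$ evaluations to
$O(\epsilon^{-2})$. To distinguish $R_1\le\delta$ from $R_1\ge2\delta$, it
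reduces $O(\delta^{-3})$ evaluations to $O(\delta^{-1})$.

\section{A matching lower bound}\label{sec:lowe}

An algorithm may now be randomized, choose each point in light of the exact
values of $f$ seen so far, and decide when to stop. It has budget $N$ if it
makes at most $N$ evaluations in expectation on every $f$ with $|f|\le1$.
The minimax risk is
$$
\ce=\ce(k,d,\delta,N)=\inf\ \sup_{|f|\le1,\ R_k(f)\le\delta}
\e\bigl((\wh R-R_k(f))^2\bigr),
$$
where the infimum is over algorithms with budget $N$ and output $\wh R$.
The list of points and values that an algorithm sees is its transcript.

\subsection{Reduction to a pair of random functions}

Let $m\le2k-1$. Divide $[0,1]^m$ into $q^m$ congruent cubical cells, and
identify functions that are constant on cells with functions on
$\{1,\dots,q\}^m$. For an integer $H\ge1$, two random functions $g_0$ and $g_1$
of this kind form an \emph{$H$-pair} if
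\begin{enumerate}
\item[(i)] $|g_b|\le1$ and $\e(g_b(\bsx))=0$ for all $\bsx$ and $b=0,1$, and
\item[(ii)] for every deterministic algorithm making at most $H$ evaluations,
the laws of its transcripts on $g_0$ and $g_1$ are within $1/H$ in total
variation.
\end{enumerate}
We write $\alpha_b=\e(R_{k-1}(g_b))$ and $\gamma=\alpha_1-\alpha_0$.
The order here is $k-1$ because we will use one more input to select among
many independent copies.

\begin{proposition}\label{prop:reduce}
Let $d\ge2k$, and suppose that there is an $H$-pair with $\gamma>0$.
If $0<w\le1$ and $0<p\le1/2$ satisfy $w(\alpha_0+p\gamma)\le\delta/2$, then
$$
\ce\ge\frac{(wp\gamma)^2}{768}\min\Bigl(1,\frac H{pN}\Bigr).
$$
\end{proposition}
\begin{proof}
Let $\Pi$ be the mixture that gives weights $1-w$, $w(1-p)$ and $wp$ to the
zero function, $g_0$ and $g_1$. Define $\Pi'$ in the same way with
$p(1-\zeta)$ in place of $p$, where
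$$
\zeta=\Bigl(\frac1{12}\min\Bigl(1,\frac H{pN}\Bigr)\Bigr)^{1/2}.
$$
Then $\Pi/2\le\Pi'\le2\Pi$. Draw $g^{(1)},\dots,g^{(L)}$ independently, either
all from $\Pi$ or all from $\Pi'$. Set $f(x_0,\bsx)=g^{(l)}(\bsx)$ when $x_0$
is in the $l$'th of $L$ equal subintervals of $[0,1]$, and call that part of
the domain slice $l$. The remaining $d-m-1$ inputs are ignored.

Let $\bar g$ be the average of the $g^{(l)}$. For $u\subseteq\{1,\dots,m\}$ we
have $f_u=\bar g_u$, and $f_{u\cup\{0\}}=g^{(l)}_u-\bar g_u$ on slice $l$.
Hence
$$
R_k(f)=\frac1L\sum_{l=1}^LR_{k-1}(g^{(l)})-W_k(\bar g).
$$
By (i), $\e\Vert\bar g\Vert_2^2\le1/L$. So as $L\to\infty$, $R_k(f)$ converges
in probability to $w(\alpha_0+p\gamma)$ under $\Pi$. Under $\Pi'$ it converges
to a limit that is smaller by $\Delta=wp\zeta\gamma\le\delta/2$.

We now bound the Kullback--Leibler divergence of the transcript under $\Pi'$
from that under $\Pi$. Condition on the algorithm's own random numbers.
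For a set $X$ of cells, let $\cl_X$ be the likelihood ratio of $\Pi'$ to $\Pi$
for the values on $X$. The event that the algorithm inspects exactly the sets
$X_1,\dots,X_L$ in the $L$ slices is determined by the values on those sets.
The likelihood ratio of the transcript is therefore $\prod_l\cl_{X_l}$, and
the divergence is $\sum_l\e'(\log\cl_{X_l})$, where $\e'$ is expectation under
$\Pi'$.

Fix $l$ and condition also on the other slices. What remains is a
deterministic algorithm on slice $l$. Let $J$ be the number of evaluations it
makes there. Let $P_0$, $P_1$, $P$ and $P'$ be the laws of its transcript
under $g_0$, $g_1$, $\Pi$ and $\Pi'$. Either $J=0$ always, and the slice
contributes nothing, or $J\ge1$ always. In the second case, stopping after $H$
evaluations and using (ii) and $P'\ge wP_0/2$ gives
$$
\tv(P_0,P_1)\le\frac1H+P_0(J>H)\le\frac{3\,\e'(J)}{wH}.
$$
We have $P'-P=wp\zeta(P_0-P_1)$ and $P\ge wp(P_0+P_1)$. Bounding the divergence
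by the chi-squared divergence,
$$
\e'(\log\cl_{X_l})\le\int\frac{(\mathrm{d}P'-\mathrm{d}P)^2}{\mathrm{d}P}
\le2wp\zeta^2\,\tv(P_0,P_1)\le\frac{6p\zeta^2}H\,\e'(J).
$$
Removing the conditioning and summing over $l$, the total divergence is at
most $6p\zeta^2N/H\le1/2$, whatever $L$ is.

By Pinsker's inequality the two laws of $\wh R$ are within $1/2$ in total
variation. Under one of the two priors, then, $\wh R$ is at least $\Delta/2$
away from the corresponding limit with probability at least $1/4$. With
probability tending to one, $R_k(f)$ is within $\Delta/4$ of that limit, and in
that case $R_k(f)\le\delta$. Letting $L\to\infty$ gives $\ce\ge\Delta^2/64$.
\end{proof}

\subsection{Pairs made from Gaussian fields}

Our pairs come from Gaussian fields whose covariances are nearly equal, even
though they spread their variance differently over interaction orders.
We get this by matching moments, a method used for other functionals by
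\cite{lns}. The weights are divided differences, of the kind that
\cite{spalek} and \cite{bt} use to bound approximate degree.

\begin{proposition}\label{prop:gauss}
Let $\Sigma_0$ and $\Sigma_1$ be the covariances of two centered Gaussian
fields on a finite set of at least $H\ge4$ points. Suppose that their entries
differ by at most $H^{-7}$, and that all $H\times H$ principal submatrices of
$\Sigma_0$ have eigenvalues at least $H^{-2}$. Then the transcript laws of any
deterministic algorithm making at most $H$ evaluations are within $1/(2H)$ in
total variation.
\end{proposition}
\begin{proof}
We may assume that exactly $H$ distinct points are evaluated. Let $Y$ hold
the values, and let $S_0$ and $S_1$ be the covariance submatrices at those
points. Then $\Vert S_1-S_0\Vert\le H^{-6}$, so
$(1-\beta)S_0\preceq S_1\preceq(1+\beta)S_0$ with $\beta=H^{-4}$.
The log likelihood ratio of the transcript is
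$$
\frac12Y^\tran(S_1^{-1}-S_0^{-1})Y+\frac12\log\frac{\det S_1}{\det S_0}
\le\beta\,Y^\tran S_0^{-1}Y+\frac{\beta H}2.
$$
Here $Y^\tran S_0^{-1}Y$ is the sum of the $H$ squared standardized errors
from predicting each value by the earlier ones. Under $\Sigma_0$, each of
these errors is standard normal given the past, even though the points are
chosen adaptively. The divergence is thus at most $3\beta H/2$, and Pinsker's
inequality bounds the total variation by $H^{-3/2}\le1/(2H)$.
\end{proof}

Take $q=100m$. For $0\le s\le m$ define a field on $\{1,\dots,q\}^m$ by
$$
F_s(\bsx)=\binom ms^{-1/2}\sum_{|u|=m-s}\xi_{u,\bsx_u},
$$
with independent standard normal $\xi$'s. If $\bsx$ and $\bsy$ differ in $j$
coordinates, then counting the sets $u$ that avoid them gives the covariance
\begin{align}\label{eq:kernel}
K_s(\bsx,\bsy)=\binom sj\Big/\binom mj\le\Bigl(\frac sm\Bigr)^j.
\end{align}
This is a polynomial in $s$ of degree $j$.

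For a centered random function $g$ with covariance $K$, let
$\Lambda(K)=\e(R_{k-1}(g))$. Since $R_{k-1}$ is a quadratic form, $\Lambda$ is
linear in $K$. It lies in $[0,1]$ when $K$ is a correlation matrix.
The function $\bsx\mapsto\xi_{u,\bsx_u}$ has expected squared norm
$(1-1/q)^{|u|}\ge0.99$ in its ANOVA term for $u$. Therefore
\begin{align}\label{eq:lambda}
\Lambda(K_s)\ge0.99\quad\text{if }s\le m-k,\qquad\text{and}\qquad
\Lambda(K_s)=0\quad\text{if }s>m-k.
\end{align}

White noise would supply the eigenvalue bound in
Proposition~\ref{prop:gauss}, but it has interactions of every order.
When we need $\alpha_0=0$ we will use $K_1$ instead.

\begin{proposition}\label{prop:eigen}
If $\log H\le m/4$ and $v$ is a real function on $\{1,\dots,q\}^m$ with at
most $H$ nonzero values, then $v^\tran K_1v\ge v^\tran v/(4mH)$.
\end{proposition}
\begin{proof}
A line in direction $j$ is a set of $q$ points that differ only in coordinate
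$j$. By the definition of $F_1$,
$$
v^\tran K_1v=\frac1m\sum_{j=1}^m\ \sum_{\lambda\text{ in direction }j}
\Bigl(\,\sum_{\bsx\in\lambda}v(\bsx)\Bigr)^2.
$$
Scale $v\ne0$ so that $\sum_{\bsx}|v(\bsx)|=1$, which makes $v^\tran v\le1$.
Let $X$ be a random point with distribution $|v|$. The chain rule for entropy,
and the fact that conditioning reduces entropy, give
$\sum_j\ent(X_j\mid X_{-j})\le\ent(X)\le\log H$.
So $\ent(X_j\mid X_{-j})\le1/4$ for some $j$.

Consider a line in that direction with mass $\omega>0$, and let its heaviest
point carry a fraction $p$ of that mass. The conditional entropy on the line is
at least $-\log p\ge1-p$, and the sum of $v$ over the line has absolute value
at least $\omega(2p-1)$. These absolute values therefore add up to at least
$1-2\,\ent(X_j\mid X_{-j})\ge1/2$. At most $H$ lines have positive mass, so
the squares add up to at least $1/(4H)$.
\end{proof}

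\begin{proposition}\label{prop:pairs}
Let $t=\lfloor2^{-30}k\rfloor$ and $H=16^t$. For all sufficiently large $k$
there exist
\begin{enumerate}
\item[(a)] an $H$-pair with $\gamma\ge1/20$, and
\item[(b)] an $H$-pair with $\alpha_0=0$ and $\gamma\ge4^{-t}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts we choose $m\ge k$ and a nonzero vector
$\nu=(\nu_s)_{0\le s\le4t}$ with $\sum_s\nu_ss^j=0$ for $0\le j<t$.
Normalize the positive and negative parts of $\nu$ to probability vectors
$\omega^{(1)}$ and $\omega^{(0)}$, so that
$\omega^{(1)}-\omega^{(0)}=2\nu/\Vert\nu\Vert_1$. Put
$\Gamma_b=\sum_s\omega^{(b)}_sK_s$. By~\eqref{eq:kernel}, $\Gamma_0$ and
$\Gamma_1$ agree at points that differ in fewer than $t$ coordinates. At other
points both lie between $0$ and $(4t/k)^t\le2^{-28t}$. Their entries thus
differ by at most $H^{-7}$.

For (a), take $m=k+2t$ and
$\mathcal S=\{0,2,4,\dots,4t\}\cup\{2t-1,2t+1\}$. For $s\in\mathcal S$ let
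$\nu_s$ be proportional to $\prod_{s'\in\mathcal S\setminus\{s\}}(s-s')^{-1}$,
scaled to have $\nu_{2t}=1$, and let $\nu_s=0$ otherwise. This is a divided
difference on $2t+3$ nodes, so it annihilates polynomials of degree at most
$2t+1$. It is symmetric about $2t$ and sums to zero, so
$\sum_{s\le2t}\nu_s=1/2$. For $0<|i|\le t$,
$$
|\nu_{2t+2i}|=\frac{(t!)^2}{(t+i)!\,(t-i)!}\cdot\frac1{4i^2-1}\le\frac1{4i^2-1},
$$
and these bounds add up to at most $1$. The two equal weights at $2t\pm1$ then
have absolute sum at most $2$, and so $\Vert\nu\Vert_1\le4$.
Now~\eqref{eq:lambda} gives
$\Lambda(\Gamma_1)-\Lambda(\Gamma_0)\ge1/4-0.01=0.24$.

Let $g_b$ be the sign of a centered Gaussian field with covariance
$(I+\Gamma_b)/2$. Proposition~\ref{prop:gauss} shows that this is an $H$-pair.
The signs of two standard normal variables with correlation $\rho$ have
correlation $(2/\pi)\arcsin\rho$. So $g_b$ has covariance
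$$
\frac23I+\frac1\pi\Gamma_b+\frac2\pi E_b,\qquad\text{where}\qquad
E_b=\arcsin(\Gamma_b/2)-\Gamma_b/2
$$
is computed entrywise. The series for $\arcsin$ has nonnegative coefficients,
so $E_b$ is positive semidefinite by the Schur product theorem. Its diagonal
is $\pi/6-1/2<0.03$, and hence $0\le\Lambda(E_b)\le0.03$. It follows that
$\gamma\ge(0.24-0.06)/\pi>1/20$.

For (b), take $m=k$ and $\nu_s=(-1)^s\binom ts$. Let $F^{(b)}$ be a centered
Gaussian field with covariance $\Sigma_b=(K_1+\Gamma_b)/2$. Only kernels with
$s\ge1$ enter $\Sigma_0$, while $K_0$ has weight $2^{-t}$ in $\Sigma_1$.
By~\eqref{eq:lambda}, $R_{k-1}(F^{(0)})=0$ almost surely and
$\Lambda(\Sigma_1)\ge0.99\cdot2^{-t}$. We have $\log H\le k/4$, and
$8k\le H$ for large $k$. Proposition~\ref{prop:eigen} then gives the
eigenvalue bound $1/(8kH)\ge H^{-2}$, so Proposition~\ref{prop:gauss} applies
to these fields.

Set $g_b=F^{(b)}/k$ if $\max|F^{(b)}|\le k$, and $g_b=0$ otherwise. By symmetry
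$g_b$ has mean zero. The second case has probability at most
$\eta=2(100k)^ke^{-k^2/2}$. For large $k$ the total variation in (ii) is at
most $1/(2H)+2\eta\le1/H$. Clearly $\alpha_0=0$. Finally
$\e\Vert F^{(1)}\Vert_2^4\le3$, so the Cauchy--Schwarz inequality gives
$$
\alpha_1\ge k^{-2}\bigl(0.99\cdot2^{-t}-\sqrt{3\eta}\,\bigr)\ge4^{-t}
$$
for large $k$.
\end{proof}

\subsection{The minimax rate}

\begin{theorem}\label{thm:minimax}
There are absolute constants $c>0$ and $1<a<A$ such that for all $k\ge1$,
$d\ge2k$, $0<\delta\le1$ and $N\ge1$,
$$
c\min\Bigl(\delta^2,\frac{a^k\delta}N\Bigr)\le\ce(k,d,\delta,N)\le
\min\Bigl(\delta^2,\frac{A^k\delta}N\Bigr).
$$
\end{theorem}
\begin{proof}
Reporting zero has risk at most $\delta^2$, which is at most $C^k\delta/N$
when $N<C^k$. When $N\ge C^k$, we may average $\lfloor N/C^k\rfloor$ copies of
$\wh R_k$. Since $Q\le\delta$, Theorem~\ref{thm:upper} bounds that risk by
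$2C^{2k}\delta/N$. This proves the upper bound.

For the lower bound, suppose first that $k$ is large enough for
Proposition~\ref{prop:pairs}. If $\delta>4^{-t}$, apply
Proposition~\ref{prop:reduce} to pair (a) with $w=\delta/2$ and $p=1/2$.
If $\delta\le4^{-t}$, apply it to pair (b) with $w=1$ and
$p=\delta/(2\gamma)$. In both cases $wp\gamma\ge\delta/80$ and
$H/p\ge4^t/\delta$. Thus $\ce$ is at least an absolute constant times
$\min(\delta^2,4^t\delta/N)$, and $4^t\ge a^k/4$ for $a=4^{2^{-30}}$.

For the finitely many remaining $k$, take $m=k$, $g_0=0$, and
$g_1=\pm\prod_{j=1}^k\sign(x_j-1/2)$ with a fair random sign. This is a
$1$-pair with $\alpha_0=0$ and $\gamma=1$. Taking $w=1$ and $p=\delta/2$ bounds
$\ce$ below by a constant times $\min(\delta^2,\delta/N)$, which suffices after
reducing $c$.
\end{proof}

In particular, when $\epsilon/\delta$ is below a suitable absolute constant,
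a root mean squared error of $\epsilon$ takes
$2^{\Theta(k)}\delta/\epsilon^2$ evaluations, up to a constant factor.
We do not know the best base for the exponential.

\section{Some generalizations}\label{sec:gene}

The following extensions are of Theorem~\ref{thm:upper}. Our lower bound uses
inputs with many possible values, and we do not claim it for binary inputs or
for the polynomial problem below.

\subsection{Noisy evaluations}

Suppose that each evaluation returns $f$ plus an error. Given the input points,
let the errors be independent with mean zero and variance at most
$\varsigma^2$, and let the law of each depend only on its own point.
The statistic~\eqref{eq:ustat} never multiplies an evaluation by itself.
In the proof of Proposition~\ref{prop:u}, $G$ is unchanged and $S$ grows by at
most $2^i\varsigma^2$. So $\wh R_k$ is still unbiased, and its variance is at
most $C^k(Q^{1/2}+\varsigma^2)^2$. The value of $\varsigma$ need not be known.

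\subsection{Polynomials in Gaussian inputs}

Now give $\mathbb R^d$ the standard Gaussian measure. Let $W_j$ be the squared
norm of the part of $f$ with Hermite degree $j$, and let $V_k$ be the
polynomials of total degree at most $k$. Define $R_k$, $\phi$ and $Q$ from
these as before. Then $R_k$ is the truncation error of the polynomial chaos
expansion of degree $k$, which has $\binom{d+k}k$ coefficients.

Draw independent standard Gaussian vectors $\bsx^{(1)},\dots,\bsx^{(i)}$, and
for each $s$ draw $\bsy_s^{(0)},\dots,\bsy_s^{(i)}$ in the same way.
In~\eqref{eq:contrast}, replace $\bsx_{B_v}\glu\bsy_{s,-B_v}$ by
\begin{align}\label{eq:gpoints}
X_{s,v}=\sqrt h\sum_{b\in v}\bsx^{(b)}
+\sqrt h\sum_{b\in\{1,\dots,i\}\setminus v}\bsy_s^{(b)}
+\sqrt{1-ih}\,\bsy_s^{(0)}.
\end{align}

\begin{theorem}\label{thm:hermite}
With these definitions, Theorem~\ref{thm:upper} holds for every $f$ with a
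finite fourth moment under the standard Gaussian measure.
\end{theorem}
\begin{proof}
Each point~\eqref{eq:gpoints} is standard Gaussian. The contrast $D_s$ is an
$i$-fold difference of $f$ with increments
$\sqrt h(\bsx^{(b)}-\bsy_s^{(b)})$, so it annihilates $V_k$.
Let $G$ be its conditional mean given the $\bsx^{(b)}$.
The points $X_{1,v}$ and $X_{2,v'}$ have cross-covariance $|v\cap v'|hI$.
By Mehler's formula, the expected product of $f$ at these points is
$\phi(|v\cap v'|h)$. Hence
$$
\e(G^2)=\e(D_1D_2)=\sum_{v,v'}(-1)^{|v|+|v'|}\phi(|v\cap v'|h)=\theta_i(h),
$$
because each index outside $v\cap v'$ contributes a factor of $1-1-1=-1$.
Expanding $\phi$ gives $\theta_i(h)=\sum_jW_jp_j$, so~\eqref{eq:gtwo} holds
and the rest of the proof of Proposition~\ref{prop:u} is unchanged.
The series $\phi$ converges on $[0,1]$ and is analytic at zero, which is all
that Proposition~\ref{prop:iden} uses. The proof of Theorem~\ref{thm:upper}
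then applies as written.
\end{proof}

\begin{thebibliography}{}

\bibitem[Blais et~al., 2012]{bbm}
Blais, E., Brody, J., and Matulef, K. (2012).
\newblock Property testing lower bounds via communication complexity.
\newblock {\em Computational Complexity}, 21(2):311--358.

\bibitem[Bun and Thaler, 2015]{bt}
Bun, M. and Thaler, J. (2015).
\newblock Dual lower bounds for approximate degree and {Markov--Bernstein}
inequalities.
\newblock {\em Information and Computation}, 243:2--25.

\bibitem[Caflisch et~al., 1997]{cmo}
Caflisch, R.~E., Morokoff, W., and Owen, A.~B. (1997).
\newblock Valuation of mortgage backed securities using {Brownian} bridges to
reduce effective dimension.
\newblock {\em Journal of Computational Finance}, 1(1):27--46.

\bibitem[Lemaire and Pag\`es, 2017]{lp}
Lemaire, V. and Pag\`es, G. (2017).
\newblock Multilevel {Richardson--Romberg} extrapolation.
\newblock {\em Bernoulli}, 23(4A):2643--2692.

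\bibitem[Lepski et~al., 1999]{lns}
Lepski, O., Nemirovski, A., and Spokoiny, V. (1999).
\newblock On estimation of the $L_r$ norm of a regression function.
\newblock {\em Probability Theory and Related Fields}, 113:221--253.

\bibitem[Liu and Owen, 2006]{liuowen}
Liu, R. and Owen, A.~B. (2006).
\newblock Estimating mean dimensionality of analysis of variance
decompositions.
\newblock {\em Journal of the American Statistical Association},
101(474):712--721.

\bibitem[Matulef et~al., 2010]{mors}
Matulef, K., O'Donnell, R., Rubinfeld, R., and Servedio, R.~A. (2010).
\newblock Testing halfspaces.
\newblock {\em SIAM Journal on Computing}, 39(5):2004--2047.

\bibitem[McLeish, 2011]{mcleish}
McLeish, D. (2011).
\newblock A general method for debiasing a {Monte Carlo} estimator.
\newblock {\em Monte Carlo Methods and Applications}, 17(4):301--315.

\bibitem[Nadimpalli and Patel, 2024]{np}
Nadimpalli, S. and Patel, S. (2024).
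\newblock Optimal non-adaptive tolerant junta testing via local estimators.
\newblock arXiv:2404.13502.

\bibitem[O'Donnell, 2014]{odonnell}
O'Donnell, R. (2014).
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press.

\bibitem[Owen, 2012a]{owena}
Owen, A.~B. (2012a).
\newblock Better estimation of small {Sobol'} sensitivity indices.
\newblock arXiv:1204.4763.

\bibitem[Owen, 2012b]{owenb}
Owen, A.~B. (2012b).
\newblock Variance components and generalized {Sobol'} indices.
\newblock arXiv:1205.1774.

\bibitem[Rhee and Glynn, 2015]{rg}
Rhee, C.-H. and Glynn, P.~W. (2015).
\newblock Unbiased estimation with square root convergence for {SDE} models.
\newblock {\em Operations Research}, 63(5):1026--1043.

\bibitem[Saltelli, 2002]{salt}
Saltelli, A. (2002).
\newblock Making best use of model evaluations to compute sensitivity indices.
\newblock {\em Computer Physics Communications}, 145:280--297.

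\bibitem[Saunshi et~al., 2022]{sgba}
Saunshi, N., Gupta, A., Braverman, M., and Arora, S. (2022).
\newblock Understanding influence functions and datamodels via harmonic
analysis.
\newblock arXiv:2210.01072.

\bibitem[\v{S}palek, 2008]{spalek}
\v{S}palek, R. (2008).
\newblock A dual polynomial for {OR}.
\newblock arXiv:0803.4516.

\bibitem[Stein, 1987]{stein}
Stein, M. (1987).
\newblock Large sample properties of simulations using {Latin} hypercube
sampling.
\newblock {\em Technometrics}, 29(2):143--151.

\bibitem[Sun et~al., 2011]{sas}
Sun, Y., Apley, D.~W., and Staum, J. (2011).
\newblock Efficient nested simulation for estimating the variance of a
conditional expectation.
\newblock {\em Operations Research}, 59(4):998--1007.

\end{thebibliography}

\end{document}
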